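\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Persistence of the many-body gap under flux insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The many-body Chern number and Oshikawa's commensurability argument both presuppose that a spectral gap stays open while flux is threaded through a torus. We prove this in two dimensions for every gapped, charge-conserving, translation-invariant lattice system with a unique translation-invariant ground state. The gap need not be stable under perturbations. In any dimension, it suffices that states of bounded energy disturb the ground state on $o(L^2)$ sites, where $L$ is the linear size. Solvable models show that this scale is optimal, that the gap alone is not enough for $d\geq2$, and that uniqueness is not enough for $d\geq3$.
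\end{abstract}

\maketitle

\noindent\textbf{Introduction.}
Flux insertion has been a basic tool for interacting systems since Laughlin's explanation of the quantum Hall effect~\cite{Laughlin}. Niu, Thouless and Wu~\cite{NTW} and Avron and Seiler~\cite{AS} expressed the Hall conductance as the Chern number of the ground states over a torus of fluxes. Oshikawa~\cite{Oshikawa} used an adiabatic flux cycle to extend the Lieb-Schultz-Mattis theorem~\cite{LSM} to higher dimensions. All these arguments assume that a gap present at zero flux is present at every flux. Later proofs of the two theorems avoid the assumption~\cite{HastingsLSM,HM,BBDF20}. It is still needed to define the many-body Chern number, and it underlies more recent arguments based on twisted boundary conditions~\cite{YO20,YO21,ZouCheng}.

The assumption holds if the gap is stable under all weak extensive perturbations~\cite{BBDF18}. Such stability is known for certain frustration-free models~\cite{MZ} and for weakly interacting fermions~\cite{DRS}, and it fails in general~\cite{MZ}. Watanabe~\cite{Watanabe} argued that the gap is insensitive to the flux, provided that a local operator connects the ground state to the first excited state with an amplitude that is at least an inverse power of the size. A stability statement for lattice fermions also appears in~\cite{Koma}. In the opposite direction, Ref.~\cite{BBDF18} reports, without details, that Hastings proposed examples with an unstable gap in this setting.

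In this letter we prove that the gap of a translation-invariant two-dimensional system can close under flux insertion only if two phases coexist, and we show that it then can close. The first statement follows from a bound on all eigenvalues that holds in any dimension.

\noindent\textbf{Rings.}
We begin with a version of Bloch's argument against persistent currents~\cite{Bohm,BF}. Let $H$ be a local, charge-conserving Hamiltonian on a $d$-dimensional torus of side $L$, with lowest eigenvalue $E_1$. A flux $\phi$ along one axis is equivalent to a uniform vector potential $\theta=\phi/L$, and
$$
H_\theta=H+\theta J+\caO(\theta^2L^d),
$$
where $J$ is the total current. If $\alpha>0$ is a multiple of $2\pi/L$, then $H_{\pm\alpha}$ is gauge equivalent to $H$. Hence $H_{\pm\alpha}\geq E_1$, which gives
$$
\pm J\leq \alpha^{-1}(H-E_1)+C\alpha L^d .
$$
For $d=1$ we choose $\alpha\approx L^{-1/2}$. Then, for $|\phi|\leq\pi$, the difference $H_{\phi/L}-H$ is bounded by $CL^{-1/2}(1+H-E_1)$, and any gap survives.

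For $d\geq2$ the argument breaks down, since the quadratic term is of order $L^{d-2}$ already for one flux quantum. We shall use the gap to rotate $H_\theta$ so that this term has zero expectation in the ground state. The volume $L^d$ is then replaced by the number of excited sites.

\noindent\textbf{Gapped systems.}
Let $\bbT_L=(\bbZ/L\bbZ)^d$, with supremum distance $|x-y|$ and balls $B_r(z)$. Each site carries a finite-dimensional spin, finitely many fermion modes, or both. The charge $q_x$ is an even, self-adjoint, on-site operator with integer spectrum and $\|q_x\|\leq g$. For a real function $f$ we write
$$
Q(f)=\sum_xf(x)q_x,\qquad \Ad_f(O)=e^{iQ(f)}Oe^{-iQ(f)}.
$$
An operator is \emph{neutral} if it is even and commutes with the total charge $Q(1)$. If it is also supported in $X$, then $\Ad_f(O)$ depends only on the differences $f(x)-f(y)$ modulo $2\pi$, for $x,y\in X$. The Hamiltonian is
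$$
H=\sum_zh_z,\qquad h_z=\sum_{0\leq r\leq L/8}h_{z,r},
$$
where $h_{z,r}$ is neutral, self-adjoint and supported in $B_r(z)$, with $\|h_{z,r}\|\leq ge^{-\mu r}$ for some $\mu>0$.

We work on a space $\caH$ that is either the full Hilbert space or one sector of the total charge. Eigenvalues and operator inequalities refer to $\caH$. Let $E_1\leq E_2\leq\ldots$ be the eigenvalues of $H$. Our gap assumption is that, for some $p\geq1$,
\begin{equation}\label{gap}
E_p-E_1\leq1,\qquad E_{p+1}-E_p\geq\gamma>0 .
\end{equation}
We denote by $P$ the projection onto the lowest $p$ levels and set $\omega(O)=\tr(PO)/p$. No topological order condition is imposed. Limits are taken along any sequence of sizes for which \eqref{gap} holds with fixed $g,\mu,\gamma$. Constants never depend on $L$ or $p$, and $\caO(L^{-\infty})$ denotes an error smaller than any inverse power of $L$.

To insert flux, let $F(n)=\frac{L}{2\pi}\arcsin\left(\sin\frac{2\pi n}{L}\right)$. This triangle wave is $1$-Lipschitz and equals $n$ for $|n|\leq L/4$. For $\theta\in\bbR^d$, with $|\theta|=\sum_j|\theta_j|$, we define
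\begin{equation}\label{twist}
f^z_\theta(x)=\sum_j\theta_jF(x_j-z_j),\qquad H_\theta=\sum_z\Ad_{f^z_\theta}(h_z).
\end{equation}
Since $f_\theta^z$ is linear on the support of $h_z$, this is the Hamiltonian in the uniform vector potential $\theta$. A gauge transformation turns it into $H$ with boundary conditions twisted by $\phi=L\theta$. We write $E_k(\phi)$ for the eigenvalues of $H_{\phi/L}$. They are $2\pi$-periodic in each $\phi_j$, because $H_{\theta+\theta'}=\Ad_{\theta'\cdot x}(H_\theta)$ for $\theta'\in\frac{2\pi}{L}\bbZ^d$.

We next quantify the number of excited sites. Let $\bbE_X$ be the trace-preserving conditional expectation onto the operators supported in $X$. For spins, this is the normalized partial trace. As in~\cite{KS}, locality around $z$ is measured by
$$
\|O\|_{z,m}=\max\Big\{\|O\|,\ \sup_{r\geq0}(1+r)^m\|O-\bbE_{B_r(z)}O\|\Big\}.
$$
Fix any $m_0\geq d+2$. We call $V=\sum_zV_z$ \emph{admissible} if each $V_z$ is neutral, self-adjoint, commutes with $P$, and satisfies $\|V_z\|_{z,m_0}\leq1$. If $H$ and the charges are translation invariant, we also require the $V_z$ to be translates of each other. Let $\chi$ be the smallest constant such that
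\begin{equation}\label{chi}
\pm\big(V-\omega(V)\big)\leq\chi M,\qquad M\equiv1+H-E_1,
\end{equation}
for all admissible $V$. Roughly, $\chi$ counts the sites at which a state with excitation energy of order one can differ from $\omega$. Trivially, $\chi\leq2L^d$.\\

\noindent\textbf{Theorem 1 (Flux bound).}
\emph{Assume \eqref{gap} and let $\epsilon=\sqrt{1+\chi}/L$. There is a constant $C$ with the following property. If $\phi\in[-\pi,\pi]^d$ and $\kappa\equiv C|\phi|(\epsilon+\epsilon^2)\leq1$, then, uniformly in $k$ and $\phi$,}
\begin{equation}\label{main}
|E_k(\phi)-E_k|\leq\kappa\,(1+E_k-E_1)+\caO(L^{-\infty}).
\end{equation}

\noindent Applying \eqref{main} to $k=p$ and $k=p+1$ gives
\begin{equation}\label{gapbound}
E_{p+1}(\phi)-E_p(\phi)\geq(1-\kappa)\gamma-4\kappa-\caO(L^{-\infty}).
\end{equation}
The gap therefore persists for all fluxes if $\chi=o(L^2)$. This is automatic for $d=1$.

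For $d=2$ the condition has a thermodynamic meaning. Suppose that the $h_{z,r}$ are translates of fixed, $L$-independent operators $h_r$, and likewise for the charges. A \emph{translation-invariant ground state} is a translation-invariant state of the infinite lattice that minimizes the expectation of $\sum_rh_r$. We call the minimum $e_\infty$. If $\caH$ is a charge sector, we assume in part (b) below that $E_1/L^2\to e_\infty$.\\

\noindent\textbf{Theorem 2 (Two dimensions).}
\emph{Let $d=2$ and assume \eqref{gap}.}

\noindent\emph{(a) There is an $L$-independent $\phi_0>0$ such that $E_{p+1}(\phi)-E_p(\phi)\geq\gamma/2$ for $|\phi|\leq\phi_0$ and large $L$.}

\noindent\emph{(b) If the interaction is translation invariant and has exactly one translation-invariant ground state, then}
$$
\inf_\phi\big[E_{p+1}(\phi)-E_p(\phi)\big]\geq\gamma-o(1).
$$
\emph{Moreover, every eigenvalue within a bounded distance of $E_1$ varies by $o(1)$ over the torus of fluxes.}\\

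\noindent The hypothesis in (b) concerns the infinite plane. It allows $p>1$, as in a fractional Hall state, and it refers to zero flux only. Our last result shows that the hypotheses of both theorems are needed.\\

\noindent\textbf{Theorem 3 (Gap closing).}
\emph{For every $d\geq2$ there is a translation-invariant, nearest-neighbour, charge-conserving Hamiltonian such that, for all $L\geq8$,}

\noindent\emph{(i) at $\phi=0$ the ground state is unique, it is a product state, and the gap is at least $1$;}

\noindent\emph{(ii) $E_2(\phi)-E_1(\phi)\leq2\pi/L$ whenever $\frac\pi2\leq\phi_1\leq\frac{3\pi}2$.}

\noindent\emph{This holds on the full Hilbert space and in the charge sector of the zero-flux ground state. Properties (i,ii) also hold for}

\noindent\emph{(A) a nearest-neighbour Hamiltonian with $\chi=\caO(L^2)$, in every $d\geq2$;}

\noindent\emph{(B) a translation-invariant, exponentially decaying interaction with exactly one translation-invariant ground state, in every $d\geq3$.}

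\subsection{Proof of the flux bound}

\noindent\textbf{Locality Lemma.}
We say that an even operator $O$ is \emph{almost local at $z$} if $\|O\|_{z,m}\leq C_m$ for every $m$, uniformly in $L$ and in all other parameters. The operators $h_z$ and $q_z$ are examples, and $\Ad_f$ preserves all these norms. Let $O$ be almost local at $z$.

\noindent(a) If $A$ is almost local at $y$, then $\|[A,O]\|_{z,m}\leq C_{m,n}(1+|y-z|)^{-n}$ for all $m,n$.

\noindent(b) For $\tau_t(O)=e^{itH}Oe^{-itH}$, we have $\|\tau_t(O)\|_{z,m}\leq C_m(1+|t|)^m$.

\noindent(c) Let $G(u)=\sum_yG_y(u)$ be continuous in $u\in[0,1]$, with $G_y(u)$ self-adjoint and almost local at $y$. If $\partial_uU=iUG$ and $U(0)=1$, then conjugating $O$ by $U(u)^\dagger U(u')$ gives an operator that is almost local at $z$.

\noindent(d) If $O$ is neutral and $|y-z|\leq L/8$, then $\Ad_{f_\theta^y}(O)-\Ad_{f_\theta^z}(O)=\caO(L^{-\infty})$, uniformly in $\theta$.

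\noindent\emph{Proof}: Parts (a)--(c) are standard consequences of locality and the Lieb-Robinson bound, and we derive them in the Supplementary Material (SM). For (d), replace $O$ by the neutral operator $\bbE_{B_{L/8}(z)}O$, at a cost $\caO(L^{-\infty})$. On $B_{L/8}(z)$ the difference $f^y_\theta-f^z_\theta$ is constant, so the two conjugations agree.\\

\noindent\textbf{Dressed charges.}
Let $w$ be a real Schwartz function with $\int w=1$ whose Fourier transform is supported in $(-\gamma,\gamma)$. Following~\cite{HastingsLSM,HW,Kitaev}, we define
$$
\bar O=\int dt\,w(t)\tau_t(O),\qquad
\caI(O)=\int dt\,w(t)\int_0^tdu\,\tau_u(O).
$$
Both maps preserve neutrality and, by (b), almost locality. For neutral $O$,
\begin{equation}\label{filter}
[\bar O,P]=0,\qquad \bar O-O=\caI(i[H,O]).
\end{equation}
The first identity follows from \eqref{gap}, and the second by integrating $\partial_t\tau_t(O)$. Note also that $\sum_z\bar h_z=H$.

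The dressed charge $\bar Q(f)=\sum_xf(x)\bar q_x$ commutes with $P$. This operator, and the factorization \eqref{factor} below, were used in~\cite{BBDF20} with $f$ the indicator function of half a torus. We need them for slowly varying $f$. By \eqref{filter},
$$
\bar Q(f)=Q(f)+\sum_yk_y(f),\qquad k_y(f)=\caI(i[h_y,Q(f)]).
$$
Since $h_y$ is neutral, $[h_y,Q(f)]=\sum_x(f(x)-f(y))[h_y,q_x]$. Hence $k_y(f)$ is almost local at $y$ whenever $f$ is $1$-Lipschitz.

From now on $|\theta|\leq1$, and we abbreviate $f^z=f^z_\theta$ and $\bar Q^z=\bar Q(f^z)$. Differentiating in $u$ shows that
\begin{equation}\label{factor}
e^{iu\bar Q^z}=U^z(u)\,e^{iuQ(f^z)},
\end{equation}
where $\partial_uU^z=iU^zG^z$, $U^z(0)=1$, and
$$
G^z(u)=\sum_yG^z_y(u),\qquad G^z_y(u)=\Ad_{uf^z}\big(k_y(f^z)\big).
$$
Part (c) applies to $U^z$. Therefore conjugation by $e^{iu\bar Q^z}$ preserves almost locality for $u\in[0,1]$.\\

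\noindent\textbf{Core argument.}
We replace every operator in \eqref{twist} by its dressed version:
$$
\tilde H_\theta=\sum_ze^{i\bar Q^z}\,\bar h_z\,e^{-i\bar Q^z}.
$$
Two properties of this Hamiltonian are proved below. First, there is a neutral unitary $U_\theta$ such that
\begin{equation}\label{equiv}
\|\tilde H_\theta-U_\theta H_\theta U_\theta^\dagger\|\leq\eta=\caO(L^{-\infty}).
\end{equation}
Second, there are self-adjoint operators $\bar J_1,\ldots,\bar J_d$, independent of $\theta$, such that
\begin{equation}\label{taylor}
\tilde H_\theta=H+\theta\cdot\bar J+R_\theta,\qquad \pm R_\theta\leq C\chi|\theta|^2M .
\end{equation}

Take $L$ so large that $\eta\leq1$ and $2\pi d\leq L$. Let $\alpha\in(0,1]$ be a multiple of $2\pi/L$, and let $e_j$ be a unit lattice vector. As $H_{\mp\alpha e_j}$ is gauge equivalent to $H$, \eqref{equiv} gives $\tilde H_{\mp\alpha e_j}\geq E_1-1$. Together with \eqref{taylor}, this yields
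$$
\pm\bar J_j\leq(\alpha^{-1}+C\chi\alpha)M .
$$
If $2\pi\epsilon\leq1$, we choose $\alpha$ between $1/(2L\epsilon)$ and $1/(L\epsilon)$. Otherwise we choose $\alpha=2\pi/L$. Since $\chi\leq L^2\epsilon^2$, in both cases
$$
\pm\bar J_j\leq CL(\epsilon+\epsilon^2)M .
$$
We now use \eqref{taylor} again, this time at $\theta=\phi/L$. As $|\phi|\leq\pi d$, we obtain $\pm(\tilde H_{\phi/L}-H)\leq\kappa M$, that is,
$$
(1-\kappa)M\leq1+\tilde H_{\phi/L}-E_1\leq(1+\kappa)M .
$$
For $\kappa\leq1$, the min-max principle and \eqref{equiv} give \eqref{main}.\\

\noindent\textbf{Proof of \eqref{taylor}.}
We expand $e^{iu\bar Q^z}\bar h_ze^{-iu\bar Q^z}$ in $u$. The zeroth-order terms sum to $H$. The first-order terms $i[\bar Q^z,\bar h_z]$ are linear in $\theta$, and their sum defines $\theta\cdot\bar J$. The remainder is $R_\theta=\sum_zR_{\theta,z}$, with
$$
R_{\theta,z}=-\int_0^1du\,(1-u)\,e^{iu\bar Q^z}\big[\bar Q^z,[\bar Q^z,\bar h_z]\big]e^{-iu\bar Q^z}.
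$$
This operator is neutral and self-adjoint. It commutes with $P$, because $\bar Q^z$ and $\bar h_z$ do. It is a commutator with $\bar Q^z$, so cyclicity of the trace gives $\omega(R_{\theta,z})=0$.

Since $|f^z(x)|\leq|\theta||x-z|$, part (a) shows that $|\theta|^{-1}[\bar Q^z,O]$ is almost local at $z$ whenever $O$ is. Using this twice, and then \eqref{factor}, we find $\|R_{\theta,z}\|_{z,m_0}\leq C|\theta|^2$. In the translation-invariant case, the $R_{\theta,z}$ are translates of each other. Thus $R_\theta/(C|\theta|^2)$ is admissible, and \eqref{taylor} follows from \eqref{chi}.\\

\noindent\textbf{Proof of \eqref{equiv}.}
Let $O_z=\Ad_{f^z}(\bar h_z)$. We first show that
\begin{equation}\label{redecomp}
\sum_zO_z=H_\theta+\caO(L^{-\infty}).
\end{equation}
By \eqref{filter}, $\bar h_z-h_z=\sum_yj_{yz}$, where $j_{yz}=\caI(i[h_y,h_z])=-j_{zy}$. The antisymmetry gives
$$
\sum_zO_z-H_\theta=\frac12\sum_{y,z}\big(\Ad_{f^z}-\Ad_{f^y}\big)(j_{yz}).
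$$
Every term is $\caO(L^{-\infty})$. This follows from (d) if $|y-z|\leq L/8$, and from (a) otherwise. There are $L^{2d}$ terms, so \eqref{redecomp} holds.

By \eqref{factor}, $\tilde H_\theta=\sum_zU^z(1)O_zU^z(1)^\dagger$. It remains to replace all the $U^z$ by a single unitary. Let
$$
G(u)=\sum_yG^y_y(u),\qquad \partial_uU=iUG,\qquad U(0)=1 .
$$
Then $U(u)$ is neutral and (c) applies to it. Suppose that $|y-z|\leq L/8$. The function $f^z-f^y$ is constant on the support of $h_y$, so $k_y(f^z)=k_y(f^y)$. By (d),
\begin{equation}\label{generators}
G^z_y(u)-G^y_y(u)=\caO(L^{-\infty}).
\end{equation}
Now set $O_z(u)=U(u)^\dagger U(1)O_zU(1)^\dagger U(u)$, which is almost local at $z$. The operator $U^z(u)O_z(u)U^z(u)^\dagger$ interpolates between $U(1)O_zU(1)^\dagger$ and $U^z(1)O_zU^z(1)^\dagger$. Its derivative has norm at most
$$
\sum_y\big\|[G^z_y(u)-G^y_y(u),O_z(u)]\big\| .
$$
Again every term is $\caO(L^{-\infty})$, by \eqref{generators} if $|y-z|\leq L/8$ and by (a) otherwise. Integrating over $u$, summing over $z$ and using \eqref{redecomp}, we obtain \eqref{equiv} with $U_\theta=U(1)$. This completes the proof of Theorem~1.

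\subsection{Applications}

\noindent\textbf{Proof of Theorem 2.}
For $d=2$, the trivial bound $\chi\leq2L^2$ gives $\epsilon\leq2$. Part (a) then follows from \eqref{gapbound}.

For part (b), it suffices to prove $\chi=o(L^2)$. Suppose instead that $\chi>cL^2$ along a subsequence, with $c>0$. For each such $L$ there are an admissible $V$ and a density matrix $\rho$ on $\caH$ with
\begin{equation}\label{contra}
|\rho(V)-\omega(V)|\geq cL^2\rho(M).
\end{equation}
Both $V$ and $M$ commute with translations and fermion parity. By averaging, we may take $\rho$ invariant under these symmetries. The left-hand side of \eqref{contra} is at most $2L^2$, so $\rho(M)\leq2/c$. By \eqref{gap}, $\omega(M)\leq2$.

We also have $E_1\leq e_\infty L^2+o(L^2)$. In a charge sector this is assumed. On the full space it follows by restricting the infinite-volume minimizer to an $L\times L$ box and using it as a trial state. Every local limit point of $\rho$ or $\omega$ is therefore translation invariant, with energy density at most $e_\infty$. By uniqueness, all these limit points coincide. Hence, for fixed $r$, the restrictions of $\rho$ and $\omega$ to $B_r(0)$ approach each other in norm, and
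$$
\frac{|\rho(V)-\omega(V)|}{L^2}=|\rho(V_0)-\omega(V_0)|\leq o(1)+\frac{2}{(1+r)^{m_0}} .
$$
Since $\rho(M)\geq1$, this contradicts \eqref{contra} for large $r$.\\

\noindent\textbf{The many-body Chern number.}
Under the hypotheses of Theorem~2(b), and for large $L$, the lowest $p$ levels of the twisted Hamiltonian form a smooth vector bundle over the torus of fluxes. The Chern number of~\cite{NTW,AS} is thus well defined, and the gap condition of~\cite{Oshikawa} holds. For finite-range interactions and $p=1$, this verifies the standing assumption of~\cite{BBDF18}. It is shown there that this assumption makes the Berry curvature flux independent up to $\caO(L^{-\infty})$.\\

\noindent\textbf{Disorder and higher dimensions.}
One can bound $\chi$ by the response of the ground state energy. For $\lambda>0$, let
$$
\Delta(\lambda)=\sup_V\big[E_1+\lambda\omega(V)-\min\mathrm{spec}(H+\lambda V)\big],
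$$
where $V$ runs over admissible operators. This measures the failure of first-order perturbation theory. Applying the definition to $\pm V$ gives
\begin{equation}\label{response}
\chi\leq\lambda^{-1}\max\{1,\Delta(\lambda)\}.
\end{equation}
For $d=2$, the gap therefore persists if
$$
\lim_{\lambda\to0}\limsup_{L\to\infty}\frac{\Delta(\lambda)}{\lambda L^2}=0 .
$$
This condition excludes a first-order transition, and it does not require translation invariance. In any dimension, suppose that $\Delta(\lambda)\leq C(1+\lambda^\beta L^d)$ for small $\lambda$. Taking $\lambda=L^{-d/\beta}$ gives $\chi=\caO(L^{d/\beta})$, so the gap persists if $\beta>d/2$. For $d=3$, a bounded susceptibility ($\beta=2$) is sufficient, and then $\kappa=\caO(L^{-1/4})$.\\

\noindent\textbf{Unstable gaps.}
A flux is a perturbation of strength $1/L$ per site. The hypotheses of Theorem~2(b) do not imply stability even at that strength. Consider spins $\sigma_x\in\{0,\pm1\}$ in $d=2$, with $L$ odd. Let a bond in direction $1$ cost energy $1$ unless its two spins add up to zero, and add the repulsion $\sum_x\sum_{r\geq1}e^{-r}\sigma_x^2\sigma_{x+re_2}^2$. On an odd ring, every nonzero configuration has a costly bond. Thus $\sigma\equiv0$ is the unique ground state and the gap is $1$. The perturbation $-L^{-1}\sum_x\sigma_x^2$ closes the gap, since it brings one alternating row down to energy zero.

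The translation-invariant ground state is nevertheless unique. Indeed, let $n_1,n_2,\ldots$ be commuting projections obtained by successive translations. If a translation-invariant state $\rho$ has $\rho(n_in_j)=0$ for $i\neq j$, then
\begin{equation}\label{recurrence}
\ell^2\rho(n_1)^2\leq\rho\big((n_1+\dots+n_\ell)^2\big)=\ell\rho(n_1)
\end{equation}
for all $\ell$, so $\rho(n_1)=0$. Taking $n_r=\sigma^2_{re_2}$ shows that zero energy density forces $\sigma\equiv0$.

\subsection{A gap that closes}

We now prove Theorem~3. The model has an atomic insulator and an array of metallic wires with equal bulk energies. The finite-size energy of the wires decides between them, and its sign depends on the flux.

Each site carries two fermion modes $a_x,b_x$ and a neutral qubit with occupation $s_x\in\{0,1\}$. The charge is $q_x=a_x^\dagger a_x+b_x^\dagger b_x$, and
\begin{align}
H=\sum_x\Big[&(1-s_x)(a_xa_x^\dagger+b_x^\dagger b_x)\nonumber\\
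&+s_x\big(\tfrac4\pi+a_x^\dagger b_x+b_x^\dagger a_x\big)\nonumber\\
&-s_xs_{x+e_1}\big(b_x^\dagger a_{x+e_1}+a_{x+e_1}^\dagger b_x\big)\nonumber\\
&+\textstyle\sum_{j=1}^d(s_x-s_{x+e_j})^2\Big].\label{model}
\end{align}
All $s_x$ are conserved, so we may fix their values. A site with $s_x=0$ decouples. Its energy is $0$ if $a_x$ is filled and $b_x$ is empty, a state that we call the \emph{vacuum}. Otherwise its energy is at least $1$. The sites with $s_x=1$ form independent free-fermion wires in direction $1$. A wire is either open or \emph{complete}, meaning that it winds around the torus.\\

\noindent\textbf{Energies of the wires.}
An open wire of $\ell$ sites is a chain of $2\ell$ modes with hopping amplitudes of modulus one. Its one-particle levels are $2\cos\frac{\pi n}{2\ell+1}$, $1\leq n\leq2\ell$, for any flux. With $v=\pi/(4\ell+2)$, its lowest energy is
$$
\frac{4\ell}{\pi}+1-\frac1{\sin v}=1-\frac2\pi-\Big(\frac1{\sin v}-\frac1v\Big)>0 .
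$$
The inequality holds because the bracket increases with $v$ and equals $2-6/\pi$ at $v=\pi/6$.

On a complete wire, the Bloch matrix has zero diagonal and off-diagonal entry $1-e^{ik}$. For $\phi_1\in[0,2\pi]$, the levels are therefore
\begin{equation}\label{levels}
2\sin\frac{2\pi n+\phi_1}{2L},\qquad 0\leq n<2L .
\end{equation}
Arranged in increasing order, they have spacings of at most $2\pi/L$. Filling the lowest $L$ of them gives the lowest energy of the wire,
$$
\caE_L(\phi_1)=\frac{4L}{\pi}-\frac{2\cos\frac{\pi-\phi_1}{2L}}{\sin\frac{\pi}{2L}} .
$$
Let $u=\pi/(2L)$. At zero flux,
\begin{equation}\label{positive}
\caE_L(0)=2\Big(\frac1u-\cot u\Big)\geq\frac{2u}{3}>\frac1L .
\end{equation}
For $|\phi_1-\pi|\leq\pi/2$, on the other hand,
\begin{equation}\label{negative}
\caE_L(\phi_1)\leq\frac2u-\frac{1}{\sin(u/2)}<0 .
\end{equation}

\noindent\textbf{Proof of (i) and (ii).}
At $\phi=0$, all contributions to the energy are nonnegative. For $s\equiv0$, the product of vacua has energy $0$, and all other levels are at least $1$. A nonconstant $s$ costs at least $1$, by the last line of \eqref{model}. For $s\equiv1$, the energy is at least $L^{d-1}\caE_L(0)>1$, by \eqref{positive}. This proves (i). The ground state has charge $L^d$.

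Now let $|\phi_1-\pi|\leq\pi/2$. The state with $s\equiv1$ and all wires half filled also has charge $L^d$, and by \eqref{negative} its energy is negative. Hence $E_1(\phi)<0$, on the full space and in this sector. Choose a ground state in which $s$ and all one-particle occupations are definite. Only complete wires can contribute negative energy, so at least one of them does. That wire is neither empty nor full, since both have energy $4L/\pi$. We can thus move one of its fermions to an adjacent empty level in \eqref{levels}. The result is an orthogonal eigenstate with the same charge, whose energy differs by at most $2\pi/L$. This proves (ii).\\

\noindent\textbf{Proof of (A) and (B).}
For (A), place the two-dimensional model \eqref{model} on the plane $x_3=\dots=x_d=0$. Give every other site the Hamiltonian $s_x+a_xa_x^\dagger+b_x^\dagger b_x$. Properties (i,ii) follow as before. Let $\nu_x$ be the projection orthogonal to the vacuum at $x$. Then $\sum_x\nu_x\leq L^2+H$. We show in SM that every admissible $V$ satisfies
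\begin{equation}\label{number}
\pm\big(V-\omega(V)\big)\leq C\sum_x\nu_x .
\end{equation}
It follows that $\chi=\caO(L^2)$.

For (B), restrict the last sum in \eqref{model} to $j=1,2$, so that the planes decouple. Then add the repulsion $\sum_x\sum_{1\leq r\leq L/8}e^{-r}s_xs_{x+re_3}$. It is nonnegative and vanishes for $s\equiv0$, so (i) is unchanged. It also vanishes for a single metallic plane in the vacuum. Using this as the trial state of negative energy, we obtain (ii) as before.

Without the repulsion, the zero-flux Hamiltonian is nonnegative on every torus. Its energy density is then nonnegative in every translation-invariant state. Consequently $e_\infty=0$, and any minimizer gives zero expectation to $s_0s_{re_3}$ for all $r\geq1$. By \eqref{recurrence}, it has $s\equiv0$. The on-site terms then force it to be the product of vacua. This completes the proof of Theorem~3.\\

\noindent The model \eqref{model} has a version for quantum spins when $L$ is odd, see SM. Since $\phi_1=\pi$ is a twist by a $\bbZ_2$ symmetry, the model also shows that robustness of the gap under discrete twists~\cite{YO21,ZouCheng} requires a further hypothesis.

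\subsection{Conclusions}

We bounded the flux dependence of the spectrum of a gapped system by the number of sites that a low-energy state can excite. The gap persists if this number is $o(L^2)$, and it can close if the number is of order $L^2$. For translation-invariant systems, nothing beyond the gap is needed in one dimension, and the absence of phase coexistence is enough in two. In three or more dimensions that condition is no longer sufficient, but a quantitative bound on the energy response is.

\clearpage

\section{Supplementary Material}

This supplement contains the locality estimates, the proof of \eqref{number}, and the spin version of the model \eqref{model}.

\section{Locality estimates}

We write $\bbE_r=\bbE_{B_r(z)}$. The maps $\bbE_X$ are contractions that commute with every $\Ad_f$ and with fermion parity.

For part (a) of the Locality Lemma, let $D=|y-z|$. Approximate $A$ and $O$ on balls of radius less than $D/2$ around $y$ and $z$. Even operators with disjoint supports commute, so $\|[A,O]\|\leq C_n(1+D)^{-n}$ for every $n$. This bounds $(1+r)^m\|(1-\bbE_r)[A,O]\|$ as required when $r\leq2D$. When $r>2D$, the ball $B_{r/2}(y)$ is contained in $B_r(z)$. Approximating both operators inside $B_r(z)$ gives $\|(1-\bbE_r)[A,O]\|\leq C_{m+n}(1+r)^{-m-n}$. This proves (a).

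For (b) and (c) we use the Lieb-Robinson bound in the following form, see~\cite{NSY} for spins and~\cite{NSYf} for fermions. Let $\mathcal F(r)=e^{-cr}(1+r)^{-n}$, with $c\geq0$ and $n>d$. Let $\Phi_Z(u)$ be even, self-adjoint, supported in $Z$ and continuous in $u$, with
$$
\sum_{Z\ni x,y}\|\Phi_Z(u)\|\leq K\mathcal F(|x-y|).
$$
Let $\mathcal U$ be the Heisenberg evolution generated by $\sum_Z\Phi_Z(u)$, forwards or backwards, over an interval of length $t$. If $O$ is even and supported in $X\subset Y$, then
\begin{equation}\label{LR}
\|(1-\bbE_Y)\,\mathcal U(O)\|\leq C\|O\|e^{vt}\sum_{x\in X,\,y\notin Y}\mathcal F(|x-y|),
\end{equation}
where $C$ and $v$ do not depend on $L$, $X$, $Y$ or $t$.

Now let $O$ be almost local at $z$. We apply \eqref{LR} to $\bbE_{r/2}O$, with $X=B_{r/2}(z)$ and $Y=B_r(z)$. The remainder $O-\bbE_{r/2}O$ contributes at most $C_m(1+r)^{-m}$.

The interaction of $H$ satisfies the hypothesis with $c=\mu/4$ and $n=d+1$. The right-hand side of \eqref{LR} is then at most $C(1+r)^de^{vt-cr/2}$, which decays exponentially for $r\geq4vt/c$. For smaller $r$ we use the trivial bound $2\|O\|$. This proves (b).

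For (c), decompose $G_y$ into $\bbE_{\{y\}}G_y$ and the terms $(\bbE_{B_r(y)}-\bbE_{B_{r-1}(y)})G_y$, $r\geq1$. The resulting interaction satisfies the hypothesis with $c=0$ and every $n>d$. Since $t\leq1$, the right-hand side of \eqref{LR} is at most $C_n(1+r)^{2d-n}$. As $n$ is arbitrary, (c) follows.

\section{Counting excited sites}

We prove \eqref{number}. Here $P$ projects onto the product of vacua $\Omega$. Let $V$ be admissible and set $W=V_z-\omega(V_z)$. Since $[V_z,P]=0$, we have $W\Omega=0$. Define
$$
\Pi_r=1-\prod_{x\in B_r(z)}(1-\nu_x),\qquad W_r=\Pi_r(\bbE_rW)\Pi_r .
$$
The projection $1-\Pi_r$ has rank one in the algebra of $B_r(z)$. Therefore
$$
\|(\bbE_rW)(1-\Pi_r)\|=\|(\bbE_rW)\Omega\|\leq(1+r)^{-m_0},
$$
and hence $\|W_r-W\|\leq3(1+r)^{-m_0}$. Moreover, $W_r=W$ once the ball covers the torus.

Set $W_{-1}=0$. Since $\Pi_{r-1}\leq\Pi_r$, the difference $W_r-W_{r-1}$ is unchanged by multiplication with $\Pi_r$ on either side. It follows that
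$$
\pm(W_r-W_{r-1})\leq\frac{C\,\Pi_r}{(1+r)^{m_0}}\leq\frac{C}{(1+r)^{m_0}}\sum_{x\in B_r(z)}\nu_x .
$$
We sum over $r$ and $z$. Each $\nu_x$ receives a coefficient of at most $C\sum_r(1+r)^{d-m_0}$, which is finite because $m_0\geq d+2$. This proves \eqref{number}.

\section{A spin model}

Let $L$ be odd and replace $a_x,b_x$ in \eqref{model} by hard-core bosons. By the Jordan-Wigner transformation, open wires keep their spectrum. A complete wire with $N$ bosons has the spectrum of $N$ fermions at flux $\phi_1+\pi(N-1)$.

At $\phi=0$, the energy of a complete wire is at least $\caE_L(0)$ if $N$ is odd. If $N$ is even, the effective flux is $\pi$ and $N\neq L$. At that flux all levels \eqref{levels} have modulus at least $2\sin u$, where $u=\pi/(2L)$. The energy is then at least
$$
\caE_L(\pi)+2\sin u\geq\caE_L(\pi)+2\tan\frac u2=\caE_L(0).
$$
Thus (i) holds as for fermions. A half-filled wire has $N=L$ odd, so its lowest energy is again $\caE_L(\phi_1)$. The bound on the spacing of the levels \eqref{levels} holds at every flux. The proof of (ii) is therefore unchanged.

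\end{document}
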